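\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RC}{\mathcal{R}_{\mathcal{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\fn}[1]{\mathit{#1}}
\newcommand{\cons}[1]{\;\llbracket #1 \rrbracket}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\init}{\operatorname{init}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Deciding Inductive Conjectures\\ over Complex Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding Inductive Conjectures over Complex Data Structures}
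\institute{}
\maketitle

\begin{abstract}
We give a decision procedure for inductive conjectures about structurally
recursive functions over non-free constructors. The constructor rules may be
non-linear, and their constraints may order the stored elements and compare
brother subterms and their heights. Sorted lists, search trees, AVL trees,
red-black trees and powerlists are covered. The functions may compute integers
(with addition and multiplication), terms, lists and multisets. A conjecture is
any positive Boolean combination of tests and of equations between such values.

The procedure is an implicit induction that always terminates and needs no
lemma from the user. Termination follows from a finite basis theorem for
polynomial identities in which the numbers of subterms and of elements are
unbounded. The result contains both the decidability of ground reducibility and
that of equivalence of top-down tree-to-string transducers. The problem becomes
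undecidable if equations may be negated, if brothers may be compared by two
different heights, or if they may be compared by size.
\end{abstract}

\section{Introduction}

Most data structures are not freely generated by their constructors. A set is
stored as a sorted list, a dictionary as a balanced search tree. In an
equational specification such invariants are expressed by rewrite rules between
constructors, and the data are the ground terms that no rule reduces. For
instance, the normal forms of
\begin{equation}\label{eq:sorted}
\begin{aligned}
\fn{ins}(x_1,\fn{ins}(x_2,z)) &\to \fn{ins}(x_2,z) \cons{x_1=x_2}\\
\fn{ins}(x_1,\fn{ins}(x_2,z)) &\to \fn{ins}(x_2,\fn{ins}(x_1,z)) \cons{x_2<x_1}
\end{aligned}
\end{equation}
are the strictly increasing lists. An inductive conjecture states that some
property of recursively defined functions holds on all normal forms.

Bouhoula and Jacquemard~\cite{BJ08} designed an implicit induction procedure
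for this setting, with the aim of sparing the user the search for lemmas. They
describe the normal forms by a constrained tree grammar and use its productions
as an induction scheme. Their procedure is sound and refutationally complete,
but two obstacles keep it from being an algorithm. Its side conditions are
proved decidable for certain equality and disequality constraints, which leaves
out the ordering constraint in~\eqref{eq:sorted}. More seriously, it may
produce new subgoals forever on a valid conjecture.

In this paper we remove both obstacles for functions defined by structural
recursion: \emph{the validity of positive conjectures is decidable}
(Theorem~\ref{th:main}). The constructor rules may combine arbitrary non-linear
patterns, regular membership, order between elements, and comparisons of
brothers and of their heights. The functions may branch on comparisons of
elements, of brothers and of heights. They may copy and combine recursive
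results freely, by non-linear arithmetic, constructors, concatenation and
multiset sum, and they may pass down integer accumulators such as a depth.

The proof has three steps. First, the specification is turned into a grammar
whose productions compute polynomials. Reducibility becomes the vanishing of a
polynomial, and height constraints are enforced by applying productions in
parallel, level by level. Second, the conjecture is unfolded along the
productions, and earlier subgoals serve as induction hypotheses. Third, we show
that finitely many subgoals entail all the others
(Theorem~\ref{th:basis}). This is the main difficulty. Each unfolding brings in
more subterms of a common height and more elements shared between them, so the
subgoals involve unboundedly many variables and Hilbert's basis theorem does
not apply.

\head{Related work.}
Plaisted~\cite{Pla85} proved ground reducibility decidable. The same problem
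motivated much of the theory of tree automata with equality and disequality
constraints~\cite{BT92,CCCDJ94,CJ03}. Emptiness is also decidable for automata
with height constraints, in the forms studied by Habermehl, Iosif and
Vojnar~\cite{HIV10} and by Creus and Godoy~\cite{CG14}; the latter also allow
equality and disequality tests between brothers. These results concern the
existence of a term and do not address equations between recursive functions.
With ordering constraints on arbitrary terms, ground reducibility is
undecidable~\cite{CNNR98}. We order only the elements.

Decidable classes of inductive theorems have been obtained from syntactic
conditions that reduce an induction proof to a background
theory~\cite{KS00,GK01,FK06}, and for fixed theories of numbers and
lists~\cite{AS14}. Suter, Dotta and Kuncak~\cite{SDK10} treat catamorphisms
that satisfy a surjectivity condition. Alur and \v{C}ern\'y~\cite{AC11} decide
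equivalence of copyless single-pass programs on lists of ordered data. We need
neither surjectivity nor a restriction on copying. On the other hand, we do not
accept an arbitrary background theory, or equations as hypotheses.

The closest result is the theorem of Seidl, Maneth and Kemper~\cite{SMK18} that
equivalence of deterministic top-down tree-to-string transducers is decidable
on regular tree languages. Their method, based on Hilbert's theorem, was
developed further in~\cite{BDSW17,BPS18,Sch21}. From these papers we take the
coding of strings and multisets by polynomials, and the use of a product that
vanishes on illegal inputs. Schmude~\cite{Sch21} allows a field automorphism
applied simultaneously to all arguments of a production; our accumulator
updates must commute, but may differ from call to call. These works have
neither ordered data nor height constraints.

Finiteness up to symmetry in infinitely many variables goes back to
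Cohen~\cite{Coh67}; see~\cite{HS12,Dra13}. It has been applied to automata on
data words in~\cite{GL24,GL25}. The ideal-theoretic statement fails for
variables indexed by pairs~\cite{Dra13}, and our variables are indexed by
tuples of elements. We adapt instead the characteristic sets of difference
algebra~\cite{RR39}. Backward search that terminates by Noetherianity is a
known pattern~\cite{Gou10}, and parallel productions grouped in tables come
from L~systems~\cite{Roz73}.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$.

\head{Terms and heights.}
A constructor signature is finite and many-sorted. It has a sort $\El$ of
\emph{elements}, whose ground terms are the natural numbers. No constructor has
result sort $\El$, and no element constant occurs in a rule or a definition.
The other sorts are \emph{tree sorts}. Each constructor $c$ has a weight
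$\wt(c)\in\NN$. The \emph{height} of a ground term of a tree sort is
\[
h(c(t_1,\dots,t_n))=\wt(c)+\max\{h(t_i)\mid t_i\text{ has a tree sort}\},
\qquad \max\emptyset=0 .
\]
Weights let us treat, for example, the black height of red-black trees. Two
subterms are \emph{brothers} if they are arguments of the same occurrence of a
constructor.

\head{Constructor systems.}
A \emph{constructor system} $\RC$ is a finite set of rules
$l\to r\cons{\psi}$. Here $l$ is a non-variable constructor term, not
necessarily linear, and $\psi$ is a Boolean combination of the following atoms:
\begin{itemize}
\item[(a)] $x<x'$ and $x=x'$, for element variables of $l$;
\item[(b)] $u\in L$, for a subterm $u$ of $l$ and a language $L$ given by a
finite tree automaton that treats all elements alike;
\item[(c)] $u=u'$ and $h(u)\le h(u')+k$, for $k\in\ZZ$ and brothers $u,u'$ of
tree sorts in $l$;
\item[(d)] $s=s'$, for arbitrary constructor terms over the variables of $l$.
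\end{itemize}
Atoms of kind (d) must occur under an even number of negations. A ground term
is a \emph{normal form} if none of its subterms is an instance of a left-hand
side by a substitution that satisfies the constraint. The right-hand sides play
no role, and neither termination nor confluence is assumed.

\head{Types.}
The \emph{value types} are $\Int$, the tree sorts, and the types of finite
lists and finite multisets over a value type. Besides these we use the types
$\Bool$ and $\El$.

\head{Parameters and accumulators.}
Definitions may mention \emph{parameters} $\bar a=(a_1,a_2,\dots)$ of type
$\El$ (finitely many, and at least one) and \emph{accumulators}
$\bar y=(y_1,\dots,y_q)$ of type $\Int$. They come with \emph{updates}
$\sigma_1,\dots,\sigma_j$. These are pairwise commuting polynomial maps
$\ZZ^q\to\ZZ^q$ with integer coefficients, whose Jacobian determinants are not
identically zero. Typical updates are the increments of the individual $y_i$,
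or the single map $y\mapsto y^2$. For $\nu\in\NN^j$ let
$\sigma^\nu=\sigma_1^{\nu_1}\cdots\sigma_j^{\nu_j}$. We also write $\sigma^\nu$
for the endomorphism $p(\bar y)\mapsto p(\sigma^\nu(\bar y))$ of $\QQ[\bar y]$,
which is injective by the Jacobian criterion. The case $q=j=0$ is allowed.

\head{Folds.}
A \emph{fold system} $\F$ is a finite set of function symbols, each with one
argument of a tree sort and a result of any type. For each symbol $f$ and each
constructor $c$ of its argument sort, it contains one equation
\[ f(c(x_1,\dots,x_n))=e , \]
where the $x_i$ are distinct variables and $e$ is an expression over $\bar x$.
\emph{Expressions over $\bar x$} are the well-typed terms built from:
\begin{itemize}
\item the variables $x_i$, the parameters and the accumulators;
\item calls $g(x_i)$ with $g\in\F$ and, if $g$ has a value type, calls
$g(x_i)[\sigma^\nu]$, which evaluate $g(x_i)$ with accumulators
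$\sigma^\nu(\bar y)$;
\item integer constants, $+$, $-$, $\times$, and the inclusion of $\El$ in
$\Int$;
\item the constructors; the empty list, singleton lists and concatenation; the
empty multiset, singleton multisets and multiset sum;
\item Boolean constants and connectives, and $\ite{b}{e}{e'}$ at every type;
\item comparisons $e<e'$ and $e=e'$ of expressions of type $\El$;
\item \emph{brother tests} $x_i=x_{i'}$ and $h(x_i)\le h(x_{i'})+k$ on
variables of tree sorts.
\end{itemize}
A \emph{test} is an expression of type $\Bool$. Tests cannot inspect computed
values of value types, so they do not depend on the accumulators. Hence, for a
fixed argument and fixed parameters, a symbol of type $\Int$ denotes a
polynomial in $\ZZ[\bar y]$.

\head{Conjectures.}
Let $\bar x$ be variables of tree sorts. A \emph{conjecture} is built with
$\wedge$ and $\vee$ from tests over $\bar x$ and from equations between
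expressions over $\bar x$ of a value type. Tests are closed under negation, so
they may serve as hypotheses. A conjecture is \emph{valid} if it is true for
all $\RC$-normal forms $\bar x$, all parameters in $\NN$ and all accumulators
in $\ZZ$.

Quantifying over normal forms corresponds to the decorated conjectures
of~\cite{BJ08}. For a ground convergent and sufficiently complete
specification, it is quantification over the initial model. Equality of terms
is syntactic here. It implies equality in the initial model, and the two
coincide when the terms compared are normal forms.

\begin{theorem}\label{th:main}
Given a constructor system, a fold system and a conjecture, it is decidable
whether the conjecture is valid.
\end{theorem}

\section{Sorted Lists, Balanced Trees and Powerlists}\label{sec:examples}

\subsection{Sorted Lists}

Take the rules~\eqref{eq:sorted}, with a constant $\emptyset$ for the empty
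list. Let $\fn{mem}$ and $\fn{mem}'$ be false on $\emptyset$, let
$\fn{bag}(\emptyset)$ be empty, let
$\fn{add}(\emptyset)=\fn{ins}(a,\emptyset)$, and put
\begin{align*}
\fn{mem}(\fn{ins}(x,z)) &= (a=x)\vee \fn{mem}(z),\\
\fn{mem}'(\fn{ins}(x,z)) &= (a=x)\vee (x<a\wedge \fn{mem}'(z)),\\
\fn{bag}(\fn{ins}(x,z)) &= \{x\}+\fn{bag}(z),\\
\fn{add}(\fn{ins}(x,z)) &= \mathbf{if}\ a<x\ \mathbf{then}\
   \fn{ins}(a,\fn{ins}(x,z))\ \mathbf{else}\\
 &\phantom{{}={}}\ite{a=x}{\fn{ins}(x,z)}{\fn{ins}(x,\fn{add}(z))}.
\end{align*}
The main example of~\cite{BJ08} is the conjecture
$\fn{mem}(z)\Leftrightarrow\fn{mem}'(z)$. The correctness of insertion,
\[ \fn{mem}(z)\ \vee\ \fn{bag}(\fn{add}(z))=\{a\}+\fn{bag}(z), \]
contains a nested call. Such calls can be removed.

\begin{lemma}\label{lem:nested}
Let $\F'$ be a fold system that uses no brother tests, accumulators or updates.
A conjecture that contains calls $g(e)$, with $g\in\F'$ and $e$ any expression
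of a tree sort, can be effectively replaced by an equivalent ordinary
conjecture.
\end{lemma}
\begin{proof}
We remove the calls from the inside out. Add $\F'$ to the current system $\F$.
For all $f\in\F$ and $g\in\F'$ of matching sorts, add a symbol $g\circ f$. For
$e$ without nested calls, define an expression $\langle g,e\rangle$ equal to
$g(e)$, by induction on $e$. Put $\langle g,x_i\rangle=g(x_i)$ and
$\langle g,f(x_i)\rangle=(g\circ f)(x_i)$; updates can be ignored, since no
value of a tree sort depends on the accumulators. Distribute $g$ over
conditionals. For $e=c(e_1,\dots,e_n)$, take the right-hand side of the
equation for $g$ and $c$. In it, replace each call $g'(x_i)$ by
$\langle g',e_i\rangle$ and each other occurrence of $x_i$ by $e_i$. Finally,
for each equation $f(c(\bar x))=e$, define
$(g\circ f)(c(\bar x))=\langle g,e\rangle$. \qed
\end{proof}

\subsection{Balanced Trees}

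An invariant may also be stated as a hypothesis of the conjecture. The leftmost
and rightmost elements of a tree are folds of type $\El$, with a parameter as
default value on the empty tree. So being a search tree is a Boolean fold, and
likewise being heap-ordered. Brother tests express the balance conditions of
AVL trees, 2-3 trees and red-black trees.

For example, give $\fn{leaf}$ weight $0$ and $\fn{node}$ weight $1$. Let
$\fn{ht}$ and $\fn{ht}'$ be $0$ on $\fn{leaf}$, and
\begin{align*}
\fn{ht}(\fn{node}(l,x,r)) &= 1+(\ite{h(r)\le h(l)}{\fn{ht}(l)}{\fn{ht}(r)}),\\
\fn{ht}'(\fn{node}(l,x,r)) &= \fn{ht}'(l)+(\ite{h(r)\le h(l)}{1}{2}).
\end{align*}
The equation $\fn{ht}(z)=\fn{ht}'(z)$ holds on AVL trees, but not on all trees.

\subsection{Powerlists}

Powerlists are built from singletons $v(x)$ by a binary constructor $\fn{tie}$
of weight~$1$. As in~\cite{BJ08}, ill-formed terms are sent to a constant
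$\bot$:
\[
\fn{tie}(z,z')\to\bot\cons{h(z)\ne h(z')},\qquad
\fn{tie}(\bot,z)\to\bot,\qquad \fn{tie}(z,\bot)\to\bot .
\]
Use one accumulator $y$ with the update $\sigma(y)=y+1$. Let the following
functions be $0$ on $\bot$:
\begin{align*}
\fn{len}(v(x))&=1, & \fn{len}(\fn{tie}(z,z'))&=\fn{len}(z)+\fn{len}(z'),\\
\fn{lg}(v(x))&=0, & \fn{lg}(\fn{tie}(z,z'))&=\fn{lg}(z)+1,\\
\fn{dep}(v(x))&=y, &
 \fn{dep}(\fn{tie}(z,z'))&=\fn{dep}(z)[\sigma]+\fn{dep}(z')[\sigma].
\end{align*}
The conjecture $\fn{dep}(z)=\fn{len}(z)\times(y+\fn{lg}(z))$ is valid. A direct
structural induction gets stuck, because it needs a lemma about \emph{two}
powerlists of equal height. Our subgoals are statements of this kind, about
arbitrarily many terms.

\section{Polynomial Grammars with Tables}\label{sec:grammars}

\subsection{Grammars and Goals}

Let the \emph{data domain} $\DD$ be $\NN$ or $\QQ$, and let $\DD^{(m)}$ be the
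set of strictly increasing $m$-tuples over $\DD$. For $\delta\in\DD^{(m)}$ and
$I\subseteq[m]$, let $\delta_I$ be the subtuple with indices in $I$.

Fix finitely many \emph{non-terminals}. Each non-terminal $A$ has an arity
$r_A\in\NN$ and a dimension $k_A\in\NN$. A \emph{valuation} $V$ assigns to each
$A$ a set $V(A)\subseteq\DD^{(r_A)}\times\QQ[\bar y]^{k_A}$.

A \emph{body} $B$ consists of a width $m$ and a possibly empty list of atoms
\[ A_1(I_1;z_1),\ \dots,\ A_s(I_s;z_s). \]
Here $I_l\subseteq[m]$ has $r_{A_l}$ members, and $z_l$ is a tuple of $k_{A_l}$
unknowns. All these unknowns are distinct, but the sets $I_l$ may overlap and
need not cover $[m]$. A \emph{polynomial over $B$} is a polynomial with integer
coefficients in $\bar y$, in data variables $d_1,\dots,d_m$, and in the symbols
$\sigma^\nu z$, where $z$ is an unknown of $B$ and $\nu\in\NN^j$.

A \emph{match} of $B$ in $V$ consists of $\delta\in\DD^{(m)}$ and vectors
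$v_1,\dots,v_s$ with $(\delta_{I_l},v_l)\in V(A_l)$ for all $l$. It gives each
polynomial $P$ over $B$ a value $P(\delta,\bar v)\in\QQ[\bar y]$.

\begin{definition}
A \emph{production} $A(I;\bar p)\leftarrow B$ consists of a body $B$ of some
width $m$, a set $I\subseteq[m]$ of size $r_A$, and $k_A$ polynomials $\bar p$
over $B$. A \emph{table} $\Delta$ is a finite set of productions. It maps a
valuation $V$ to the valuation
\[
\Delta(V)(A)=\{(\delta_I,\bar p(\delta,\bar v))\mid
(A(I;\bar p)\leftarrow B)\in\Delta,\ (\delta,\bar v)\text{ a match of $B$ in
$V$}\}.
\]
A \emph{grammar} is an initial table $\Delta_0$ and a finite set of further
tables. Its initial valuation $V_0$ is the image of the empty valuation under
$\Delta_0$. A valuation is \emph{reachable} if it is obtained from $V_0$ by a
finite sequence of the further tables.

A \emph{goal} has the form $B\Rightarrow P=0$, with $P$ a polynomial over $B$.
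It \emph{holds} in $V$ if $P$ vanishes at every match of $B$ in $V$.
\end{definition}

Note that $\Delta(V)$ replaces $V$ and need not contain it. This is how a
grammar keeps track of heights. In the rest of this section $\DD=\NN$.

\subsection{Coding Values and Normal Forms}

\begin{lemma}\label{lem:coding}
From $\RC$, $\F$ and a conjecture $\varphi$, one can compute a fold system over
an extended signature, whose only value type is $\Int$, and a symbol $\fn{out}$
in it, with the following property. The conjecture $\varphi$ is valid iff
$\fn{out}(t)$ is the zero polynomial for all ground terms $t$ of its argument
sort and all parameters.
\end{lemma}
\begin{proof}
\emph{Values.} We give each value $e$ a code $[e]$, injectively on each type.
An integer or an element is its own code. The map
$\mathrm{pr}(u,u')=(u+u')^2+u$ is injective on $\NN^2$. Number the constructors
and put
\[
[c(t_1,\dots,t_n)]=
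\mathrm{pr}(\#c,\mathrm{pr}([t_1],\dots\mathrm{pr}([t_n],0)\dots)).
\]
This is injective on the union of all tree sorts. On each of them it is
computed by a fold, which we call $\kappa$.

For each list or multiset type in use, take an indeterminate $Y$ that does not
occur in the codes of its entries. The multiset $\{e_1,\dots,e_n\}$ has code
$\prod_i(Y+[e_i])$. Its roots in $Y$ determine the multiset, and multiset sum
becomes product. The list $e_0\cdots e_{n-1}$ is represented by the pair
$(p,\ell)=(\sum_i[e_i]Y^i,\,Y^n)$ and has code $p+\ell$. Concatenation becomes
$(p+\ell p',\ell\ell')$.

Treat the indeterminates $Y$ as new accumulators, fixed by all updates. Every
operation on values is now polynomial. So each symbol of a value type can be
replaced by one or two symbols of type $\Int$.

\emph{Formulas.} Translate positive formulas into integer expressions by
\begin{align*}
\lceil b\rceil&=\ite{b}{0}{1}\quad\text{for a test $b$}, &
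\lceil e=e'\rceil&=[e]-[e'],\\
\lceil\psi\wedge\psi'\rceil&=\lceil\psi\rceil^2+\lceil\psi'\rceil^2, &
\lceil\psi\vee\psi'\rceil&=\lceil\psi\rceil\,\lceil\psi'\rceil .
\end{align*}
Fix the arguments, the parameters and the original accumulators. Then $\psi$ is
true iff $\lceil\psi\rceil$ is the zero polynomial in the new accumulators.

\emph{Normal forms.} Make each left-hand side linear by conjoining atoms of
kind (d) to its constraint. The following are folds of a term: the test for a
given root symbol, the test that a given automaton reaches a given state, the
brother tests at the root, each element argument of the root, and $\kappa$.

For each such fold $g$ and each position $p$ in a left-hand side, we also get
folds $g_p$ with $g_p(t)=g(t|_p)$ whenever the latter is defined. Indeed, put
$g_{i\cdot p}(c(\bar x))=g_p(x_i)$, and use the default value false, $a_1$ or
$0$ where this is meaningless. With these folds, the statement that a rule $R$
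applies at the root of $c(\bar x)$ is a positive combination $\psi_{R,c}$ of
tests and of equations between codes. Define
\[
\fn{nf}(c(\bar x))=\prod_{x_i\text{ of a tree sort}}\fn{nf}(x_i)\ \cdot
\prod_{R\in\RC}\lceil\psi_{R,c}\rceil .
\]
Then $\fn{nf}(t)$ is an integer, and it is non-zero iff $t$ is a normal form.

Finally add a sort $\mathsf{Top}$ with a single constructor $\fn{top}$, whose
arguments have the sorts of the variables $\bar x$ of $\varphi$. Put
$\fn{out}(\fn{top}(\bar x))=\lceil\varphi\rceil\cdot\prod_i\fn{nf}(x_i)$. \qed
\end{proof}

\subsection{The Grammar of a Specification}

\begin{lemma}\label{lem:grammar}
From $\RC$, $\F$ and $\varphi$, one can compute a grammar and a finite set of
goals such that $\varphi$ is valid iff these goals hold in all reachable
valuations.
\end{lemma}
\begin{proof}
Start from the system of Lemma~\ref{lem:coding}, with $\kappa$ on every tree
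sort. Let $b\in\NN$ bound the absolute values of the constants in its height
tests.

\emph{Descriptions.} Consider a ground term $t$ of a tree sort and parameters
$\bar a$. The \emph{profile} $\theta$ of $(t,\bar a)$ records the sort of $t$,
the values of the Boolean symbols on $t$, and the total preorder among the
parameters and the values of the $\El$-symbols on $t$. There are finitely many
profiles. Let $\delta$ list the distinct numbers in this preorder in increasing
order, and let $v$ be the vector of values of the $\Int$-symbols on $t$. We
call $(\theta,\delta,v)$ the \emph{description} of $(t,\bar a)$. For each
profile we take a non-terminal $A_\theta$ of arity $|\delta|$ and dimension
$|v|+1$. Its extra coordinate $\mu$ is called the \emph{guard}.

\emph{Cases.} A \emph{case} for $c(x_1,\dots,x_n)$ consists of:
\begin{enumerate}
\item a partition of the variables of tree sorts into classes $1,\dots,s$, each
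within one sort;
\item gaps $g_1,\dots,g_{s-1}\in\{0,\dots,b,\infty\}$;
\item a profile $\theta_l$ of the right sort for each class $l$;
\item a total preorder on the parameters, the element variables and the
$\El$-calls on the classes, which agrees with each $\theta_l$.
\end{enumerate}
A pair $(c(\bar t),\bar a)$ \emph{fits} the case under the following
conditions. The arguments in class $l$ all equal one term $u_l$, and
$u_1,\dots,u_s$ are distinct. The difference $h(u_{l+1})-h(u_l)$ equals $g_l$,
or exceeds $b$ if $g_l=\infty$. The profiles and the preorder are the actual
ones. Sorting the distinct arguments by height shows that every pair fits some
case.

A case determines every brother test. Indeed, two heights either have a known
difference, or differ by more than $b$ in a known direction. By induction on
expressions, a case therefore determines all tests, and the place of every
$\El$-expression in the preorder. Let this preorder have $m$ equivalence
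classes, with values $d_1<\dots<d_m$. The case then determines the profile
$\theta$ of the whole term. It also determines the sets
$I,I_1,\dots,I_s\subseteq[m]$ that select the data of the whole term and of the
$u_l$. Finally, it determines polynomials $\bar p$ that express the vector of
the whole term through the vectors of the $u_l$.

\emph{Productions.} Every non-terminal $A$ gets a copy $A^-$, which will hold
the contents of $A$ at the previous level. We write $A\leftarrow A'$ for the
production that copies $A'$ to $A$ unchanged. Let $Z$ be a non-terminal of
arity and dimension $0$, with no production. For each case we take new
non-terminals $T_l$ of arity $m$ and the following productions of width $m$:
\begin{align*}
T_0([m];\,) &\leftarrow Z^-(\emptyset;\,) &&\text{if }s=0,\\
T_1([m];z_1) &\leftarrow A_{\theta_1}(I_1;z_1) &&\text{if }s>0,\\
T_{l+1}([m];z_1,\dots,z_{l+1}) &\leftarrow
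  T_l^{g_l}([m];z_1,\dots,z_l),\ A_{\theta_{l+1}}(I_{l+1};z_{l+1})
  &&\text{if }1\le l<s,\\
A_\theta(I;\bar p,\mu) &\leftarrow T_s^{\wt(c)}([m];z_1,\dots,z_s).
\end{align*}
The guard in the last production is
\[ \mu=\prod_l\mu_l\cdot\prod_{l<l'}(\kappa_l-\kappa_{l'}), \]
where $\mu_l$ and $\kappa_l$ are the guard and the $\kappa$-coordinate of
$z_l$. The delayed non-terminals $T^g$ are defined by $T^0=T$ and the
productions
\[
T^{g+1}\leftarrow (T^g)^-,\qquad T^\infty\leftarrow(T^b)^-,\qquad
T^\infty\leftarrow(T^\infty)^- .
\]
Only finitely many of them are needed.

Let $W_n$ be the least valuation of the non-terminals without the mark $^-$
that is closed under these productions when each $A^-$ is read as $W_{n-1}(A)$.
For $n=0$ we read $Z^-$ as non-empty and all other copies as empty. Thus
$W_n(T^g)=W_{n-g}(T)$, which is empty if $g>n$, and
$W_n(T^\infty)=\bigcup_{i<n-b}W_i(T)$. We claim:
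\begin{quote}
$(\delta,(v,\mu))\in W_n(A_\theta)$ for some $\mu\ne0$ iff $(\theta,\delta,v)$
describes some $(t,\bar a)$ with $h(t)=n$.
\end{quote}
From right to left, use induction on $t$ and the productions of a case that
$(t,\bar a)$ fits. The guard is non-zero because $\kappa$ is injective.

From left to right, use induction on the derivation. It ends with the
productions of one case, all applied to the same tuple in $\NN^{(m)}$. Since
$\mu\ne0$, all $\mu_l$ are non-zero. So the $s$ entries used describe pairs
$(u_l,\bar a_l)$, and $h(u_l)$ is the level at which the entry was read. The
$\bar a_l$ coincide, because they occupy the same places in the common tuple.
The $u_l$ are distinct, because their codes differ. Their heights have the
prescribed gaps, because of the delays. Take the element arguments from the
common tuple. The resulting term fits the case, has height $n$, and has the
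given description. This proves the claim.

\emph{Tables.} The table $\Delta_0$ makes $Z^-$ non-empty, by a production with
an empty body. The table $\Delta_1$ contains all the productions above and all
$A^-\leftarrow A^-$. The table $\Delta_2$ contains only the productions
$A^-\leftarrow A$.

By monotonicity, a valuation reached with $n$ uses of $\Delta_2$ has its
unmarked part contained in $W_n$. Conversely, each member of $W_n(A)$ has a
finite derivation. It is therefore reached with $n$ uses of $\Delta_2$,
provided $\Delta_1$ is applied often enough at every level. By the claim and
Lemma~\ref{lem:coding}, we may take the goals
\[ A_\theta([r];z)\Rightarrow\mu\cdot\fn{out}=0 \]
of width $r=r_{A_\theta}$, where $\theta$ ranges over the profiles of sort
$\mathsf{Top}$, and $\mu$ and $\fn{out}$ denote the corresponding coordinates
of $z$. \qed
\end{proof}

\section{Inference System}\label{sec:inference}

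Fix a grammar and a finite set $\E_0$ of goals. We want to decide whether
$\E_0$ holds in all reachable valuations.

\subsection{Unfolding}

\begin{lemma}\label{lem:unfold}
For a goal $G$ and a table $\Delta$, one can compute a finite set $\Delta^*G$
of goals, independent of $\DD$, such that $G$ holds in $\Delta(V)$ iff all
goals of $\Delta^*G$ hold in $V$.
\end{lemma}
\begin{proof}
Let $G$ have width $m$, atoms $A_l(I_l;z_l)$ and polynomial $P$. For each $l$,
choose a production $A_l(J_l;\bar p_l)\leftarrow B_l$ of $\Delta$, of width
$m_l$, and rename the unknowns apart. Choose $m'$ and strictly increasing maps
$\rho_0:[m]\to[m']$ and $\rho_l:[m_l]\to[m']$ whose images cover $[m']$, such
that $\rho_0(I_l)=\rho_l(J_l)$ for all $l\ge1$. There are finitely many
choices.

Each choice gives a goal of width $m'$. Rename the data indices of $P$ by
$\rho_0$, and those of $B_l$ and $\bar p_l$ by $\rho_l$. The new body is the
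union of the $B_l$. The new polynomial is $P$ with $\sigma^\nu\bar p_l$
substituted for $\sigma^\nu z_l$. Here $\sigma^\nu$ acts on polynomials as a
ring endomorphism that fixes the $d_i$.

A match of the body of $G$ in $\Delta(V)$ arises from a tuple in $\DD^{(m)}$
together with matches of suitable $B_l$ in $V$ that agree with it on the shared
data. Sorting all the numbers involved gives one of the choices above and a
match of the new body. Conversely, each match of a new body restricts to such a
family. Corresponding matches give the two polynomials the same value. \qed
\end{proof}

A polynomial that vanishes on $\NN^{(m)}$ is zero, as one sees by taking the
successive differences as variables. So a goal holds in the empty valuation iff
it has at least one atom or its polynomial is zero. By Lemma~\ref{lem:unfold},
we can therefore decide whether a goal holds in $V_0$, and the answer does not
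depend on $\DD$.

Let $\E_{n+1}$ be the union of the sets $\Delta^*G$, for $G\in\E_n$ and
$\Delta$ one of the further tables. Lemma~\ref{lem:unfold} gives:
\begin{equation}\label{eq:reach}
\E_0\text{ holds in all reachable valuations}\iff
\text{every }\E_n\text{ holds in }V_0 .
\end{equation}
In particular, our question has the same answer over $\NN$ and over $\QQ$. From
now on $\DD=\QQ$.

\subsection{Entailment}

We need a recursively enumerable notion of consequence between goals. We obtain
it by treating the data as indeterminates, and renamings of data as field
embeddings.

Let $\mathrm{Inc}$ be the monoid of strictly increasing maps $\rho$ on the
positive integers for which $\rho(i)-i$ is eventually constant. Put
$\rho(0)=0$, and let $\Pi=\mathrm{Inc}\times\NN^j$.

\begin{definition}
A \emph{$\Pi$-field} is a field $K$ of characteristic $0$, with an action of
$\Pi$ by endomorphisms and with subfields $K_0\subseteq K_1\subseteq\cdots$,
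subject to the following condition. For $u\in K_r$ and $\pi=(\rho,\nu)$, the
element $\pi u$ lies in $K_{\rho(r)}$ and depends only on $u$, $\nu$ and the
set $I=\rho([r])$. We denote it by $u^{I,\nu}$.

A \emph{model} $M$ is a $\Pi$-field with constants $\bar y$ in $K_0$, a
constant $d\in K_1$, and a set $A^M\subseteq K_{r_A}^{k_A}$ for each
non-terminal $A$.
\end{definition}

The models are those of a recursive set of first-order axioms, in a countable
language with a function symbol for each $\pi$ and a predicate for each $K_r$
and each $A$. We read a goal with atoms $A_l(I_l;z_l)$ and polynomial $P$ as
the sentence
\[ \forall z_1\in A_1\ \cdots\ \forall z_s\in A_s\quad P=0 , \]
in which $d_i$ stands for $d^{\{i\},0}$ and $\sigma^\nu z_l$ stands for
$z_l^{I_l,\nu}$. A set $\Hyp$ of goals \emph{entails} $G$ if every model of
$\Hyp$ satisfies $G$. For finite $\Hyp$ this relation is recursively
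enumerable, by the completeness theorem of first-order logic.

\begin{lemma}\label{lem:model}
For every reachable valuation $V$, there is a model that satisfies exactly the
goals that hold in $V$.
\end{lemma}
\begin{proof}
Let $r=r_A$. A \emph{section} of $V(A)$ is a vector
$u\in\QQ[\bar y,d_1,\dots,d_r]^{k_A}$ such that $(\delta,u(\delta))\in V(A)$
for all $\delta\in\QQ^{(r)}$. We first show that every member of $V(A)$ lies on
a section. This is true of the empty valuation, so it suffices to show that
tables preserve the property.

Consider a production $A(I;\bar p)\leftarrow B$ of width $m$ and a match
$(\delta,\bar v)$. Let $u_l$ be a section through $(\delta_{I_l},v_l)$. There
is an affine map $\lambda:\QQ^r\to\QQ^m$ with
\[
\lambda(\delta_I)=\delta,\qquad
\lambda(\varepsilon)_I=\varepsilon\ \text{ for all }\varepsilon,\qquad
\lambda(\QQ^{(r)})\subseteq\QQ^{(m)} .
\]
To build it, keep each coordinate that lies between two consecutive coordinates
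of $I$ at the same convex combination of these two. Keep each coordinate below
or above all those of $I$ at the same distance from the nearest one. If
$I=\emptyset$, let $\lambda$ be constant. Then
\[
\bar d\mapsto\bar p\bigl(\lambda(\bar d),\,
u_1(\lambda(\bar d)_{I_1}),\dots,u_s(\lambda(\bar d)_{I_s})\bigr)
\]
is polynomial, and it is a section of the new valuation through
$(\delta_I,\bar p(\delta,\bar v))$.

Now let $K=\QQ(\bar y,d_1,d_2,\dots)$, $K_r=\QQ(\bar y,d_1,\dots,d_r)$ and
$d=d_1$. Let $(\rho,\nu)$ act by $d_i\mapsto d_{\rho(i)}$ and
$\bar y\mapsto\sigma^\nu(\bar y)$. These maps are injective on polynomials, so
they extend to $K$. They form an action because the updates commute. Let $A^M$
be the set of sections of $V(A)$.

In this model, a goal says that the polynomial
$P(\bar d,u_1(\bar d_{I_1}),\dots,u_s(\bar d_{I_s}))$ is zero for all sections
$u_l$. If the goal holds in $V$, this polynomial vanishes on $\QQ^{(m)}$ and is
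therefore zero. The converse follows by choosing sections through a given
match. \qed
\end{proof}

\subsection{Soundness and Completeness}

The inference rules act on pairs $(\E_n,\Hyp_n)$, where
$\Hyp_n=\E_0\cup\dots\cup\E_{n-1}$ is the set of induction hypotheses. They are
shown in Figure~\ref{fig:rules}. The procedure starts from $(\E_0,\emptyset)$
and applies \textsf{Disproof} or \textsf{Unfolding}, whose conditions are
decidable. Meanwhile it searches, fairly for all $n$ reached so far, for a
first-order proof of the condition of \textsf{Closure}. It stops as soon as it
obtains $\top$ or $\bot$.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{l@{\quad}l@{\quad}l}
\textsf{Disproof}: & $(\E_n,\Hyp_n)\vdash\bot$
  & if some goal of $\E_n$ fails in $V_0$\\[1mm]
\textsf{Unfolding}: & $(\E_n,\Hyp_n)\vdash(\E_{n+1},\Hyp_n\cup\E_n)$
  & if all goals of $\E_n$ hold in $V_0$\\[1mm]
\textsf{Closure}: & $(\E_n,\Hyp_n)\vdash\top$
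  & if $\Hyp_n$ entails all goals of $\E_n$
\end{tabular}}
\caption{Induction inference rules}\label{fig:rules}
\end{figure}

\begin{theorem}[Soundness and refutational completeness]\label{th:sound}
If the procedure returns $\top$, then $\E_0$ holds in all reachable valuations.
It returns $\bot$ iff some goal of $\E_0$ fails in a reachable valuation.
\end{theorem}
\begin{proof}
Suppose that \textsf{Closure} applies at stage $n$. Then $\Hyp_n$ holds in
$V_0$. Let $V$ be a reachable valuation in which $\Hyp_n$ holds. By
Lemma~\ref{lem:model}, $\E_n$ holds in $V$ too. Hence $\E_1,\dots,\E_n$ hold in
$V$, and by Lemma~\ref{lem:unfold}, $\Hyp_n$ holds in each successor
$\Delta(V)$. By induction, $\Hyp_n\cup\E_n$ holds in all reachable valuations,
and this set contains $\E_0$. The second assertion follows from the first
and~\eqref{eq:reach}. \qed
\end{proof}

\begin{example}
Let us compare the length $n$ of a powerlist with the number $p$ obtained by
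doubling along its left branch. A simplified grammar has one non-terminal of
arity $0$, the initial value $A(1,1)$, and the single production
\[ A(n_1+n_2,\,2p_1)\leftarrow A(n_1,p_1),\ A(n_2,p_2). \]
The goal $n-p=0$ unfolds to $P_{12}=0$, where $P_{ik}=n_i+n_k-2p_i$. This is
not entailed by the goal, and it plays the part of the missing lemma. The next
unfolding is $n_1+n_2+n_3+n_4-4p_1=0$. Its left-hand side equals
$P_{12}+P_{13}+P_{14}-P_{11}$, so \textsf{Closure} applies.
\end{example}

\section{Termination}\label{sec:termination}

We prove that every set of goals is entailed by a finite subset. The idea is to
describe the sets $A^M$ of a model by finitely many equations and inequations,
and then to describe the coefficients of these in the same way.

\subsection{Characteristic Sets}

Let $\bar z$ be a finite list of unknowns, each with an arity. An unknown $z$
of arity $r$ gives rise to the \emph{variables} $z^{I,\nu}$, where $I$ is a set
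of $r$ positive integers and $\nu\in\NN^j$. The monoid $\Pi$ acts by
$(\rho,\nu')z^{I,\nu}=z^{\rho(I),\nu+\nu'}$. For a commutative ring $R$ with an
action of $\Pi$, let $R\{\bar z\}$ be the polynomial ring in these variables.
On it, $\Pi$ acts on both coefficients and variables.

Order the variables first by $\sum_{i\in I}2^i$, then lexicographically by
$\nu$, and then by the place of $z$ in the list. This is a well-order. Every
$\pi\in\Pi$ preserves it strictly, because two distinct sets $I$ are compared
by asking which contains the largest member of their symmetric difference.

For a non-constant polynomial $f$, its \emph{leader} $X_f$ is its largest
variable. Let $e_f$ be its degree in $X_f$, and let its \emph{initial}
$\init f$ be the coefficient of $X_f^{e_f}$. Let $T$ be a finite set of
non-constant polynomials. A polynomial is \emph{$T$-reduced} if its degree in
$\pi X_f$ is less than $e_f$, for all $f\in T$ and $\pi\in\Pi$.

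\begin{lemma}\label{lem:division}
For every $P\in R\{\bar z\}$, there are a $T$-reduced polynomial $P'$ and a
product $H$ of polynomials $\pi(\init f)$ such that $HP-P'$ lies in the ideal
generated by the polynomials $\pi f$, where $f\in T$ and $\pi\in\Pi$.
\end{lemma}
\begin{proof}
Let $X$ be the largest variable at which $P$ violates reducedness. Choose $f$
and $\pi$ with $X=\pi X_f$ and $e_f$ minimal. Multiply $P$ by a power of
$\pi(\init f)$ and divide by $\pi f$ with respect to $X$. The remainder has
degree less than $e_f$ in $X$. Its degrees in larger variables have not
increased, since $\pi f$ contains none of them. So the largest violating
variable decreases, and the process stops. \qed
\end{proof}

\begin{lemma}\label{lem:char}
Let $F$ be a field with an action of $\Pi$, and let $\mathfrak a$ be a proper
ideal of $F\{\bar z\}$. There is a finite set $T\subseteq\mathfrak a$ of
non-constant polynomials, with initials outside $\mathfrak a$, such that
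$\mathfrak a$ contains no non-zero $T$-reduced polynomial.
\end{lemma}
\begin{proof}
Let $S$ be the set of non-constant $f\in\mathfrak a$ with
$\init f\notin\mathfrak a$. To $f\in S$ with leader $z^{I,\nu}$, where
$I=\{i_1<\dots<i_r\}$, attach the vector
\[ (i_1,\ i_2-i_1,\ \dots,\ i_r-i_{r-1},\ \nu,\ e_f)\in\NN^{r+j+1}. \]
By Dickson's lemma, for each unknown $z$ only finitely many of these vectors
are minimal in the componentwise order. Let $T$ contain one polynomial for each
unknown and each minimal vector.

Let $g\in S$ have leader $z^{I',\nu'}$. Some $f\in T$, with leader $z^{I,\nu}$,
has its vector below that of $g$. The differences $i'_l-i_l$ are then
non-negative and non-decreasing, so $I'=\rho(I)$ for some
$\rho\in\mathrm{Inc}$. Hence $X_g=(\rho,\nu'-\nu)X_f$ and $e_g\ge e_f$. Thus no
member of $S$ is $T$-reduced.

Suppose that $\mathfrak a$ contains non-zero $T$-reduced polynomials. They are
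not constant, since $\mathfrak a$ is proper. Take one, $P$, with least leader.
As $P\notin S$, its initial lies in $\mathfrak a$. But this initial is
non-zero, is $T$-reduced, and contains only smaller variables, a contradiction.
\qed
\end{proof}

A \emph{point} in a $\Pi$-field $K$ assigns to each unknown of arity $r$ an
element of $K_r$. Let $K_\omega=\bigcup_rK_r$, a subfield stable under $\Pi$.
Polynomials of $K_\omega\{\bar z\}$ can be evaluated at a point $u$, with
values in $K_\omega$, and $(\pi P)(u)=\pi(P(u))$. Put
\[
Z(T)=\{u\mid f(u)=0\text{ and }(\init f)(u)\ne0\text{ for all }f\in T\}.
\]
Endomorphisms of a field are injective. So, in the notation of
Lemma~\ref{lem:division},
\begin{equation}\label{eq:eval}
H(u)P(u)=P'(u)\quad\text{and}\quad H(u)\ne0\qquad\text{for all }u\in Z(T).
\end{equation}

\begin{lemma}\label{lem:cover}
Let $U$ be any set of points in $K$. There are finitely many finite sets
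$T\subseteq K_\omega\{\bar z\}$ such that the sets $Z(T)$ cover $U$ and, for
each $T$, the $T$-reduced monomials are linearly independent over $K_\omega$ as
functions on $U\cap Z(T)$.
\end{lemma}
\begin{proof}
Call $U\cap Z(T)$ \emph{good} if $T$ has this independence property. Suppose
that no finite family of good sets covers $U$. Then some ultrafilter
$\mathcal U$ on $U$ contains the complements of all good sets. Let
$\mathfrak a$ consist of the polynomials whose set of zeros in $U$ belongs to
$\mathcal U$. This is a proper ideal, and Lemma~\ref{lem:char} gives a set $T$
for it.

The set $U\cap Z(T)$ is a finite intersection of members of $\mathcal U$, so it
belongs to $\mathcal U$. A $T$-reduced polynomial that vanishes on it lies in
$\mathfrak a$, and is therefore zero. So $U\cap Z(T)$ is a good set in
$\mathcal U$, a contradiction. \qed
\end{proof}

\subsection{A Finite Basis Theorem}

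\begin{lemma}\label{lem:sentence}
For every model $M$ there is a first-order sentence $\chi_M$, true in $M$, such
that every model of $\chi_M$ satisfies all goals true in $M$.
\end{lemma}
\begin{proof}
For each non-terminal $A$, let $\mathcal T_A$ be the finite family that
Lemma~\ref{lem:cover} gives for $A^M$. Let $\bar b$ list the constants $\bar y$
and $d$ and all non-zero coefficients of the polynomials in these families.
Each entry of $\bar b$ lies in some $K_r$. Introduce for it an unknown of arity
$r$, taking $r=0$ for $\bar y$ and $r=1$ for $d$. Call these unknowns $\bar w$,
and put $R=\QQ\{\bar w\}$.

Replacing each coefficient by its unknown turns $T\in\mathcal T_A$ into a set
$\tilde T\subseteq R\{\bar z\}$ with the same leaders and degrees. Write
$(\bar b',u)\in Z(\tilde T)$ if all members of $\tilde T$, and none of their
initials, vanish at $\bar w=\bar b'$, $\bar z=u$.
Property~\eqref{eq:eval} holds for such pairs too, for the same reason.

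Let $\mathfrak q\subseteq R$ be the ideal of the polynomials that vanish at
$\bar b$, and let $T_0$ be given by Lemma~\ref{lem:char} for $\mathfrak q$. The
sentence $\chi_M$ says that there is a point $\bar b'$ such that:
\begin{itemize}
\item its entries for $\bar y$ and $d$ are these constants;
\item $\bar b'\in Z(T_0)$;
\item for every non-terminal $A$ and every $u\in A$, there is
$T\in\mathcal T_A$ with $(\bar b',u)\in Z(\tilde T)$.
\end{itemize}
This is a first-order sentence, and $\bar b$ witnesses it in $M$. Let $M'$ be a
model of $\chi_M$, with witness $\bar b'$.

First, \emph{every $c\in\mathfrak q$ vanishes at $\bar b'$}. Let $c'$ be the
remainder of $c$ by $T_0$ from Lemma~\ref{lem:division}. By~\eqref{eq:eval} at
$\bar b$, we have $c'\in\mathfrak q$, and so $c'=0$. By~\eqref{eq:eval} at
$\bar b'$, we get $c(\bar b')=0$.

Now take a goal true in $M$, with atoms $A_l(I_l;z_l)$. Its polynomial $P$ can
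be read as a member of $R\{z_1,\dots,z_s\}$. Let $u'_l\in A_l^{M'}$ for each
$l$, and choose $T_l\in\mathcal T_{A_l}$ with
$(\bar b',u'_l)\in Z(\tilde T_l)$. Write $\tilde T_l$ in the unknowns $z_l$,
and divide $P$ by the union of these sets. The remainder has the form
\[
P'=\sum c_{\mathfrak m_1,\dots,\mathfrak m_s}\;
\mathfrak m_1(z_1)\cdots\mathfrak m_s(z_s),
\]
with coefficients in $R$, where $\mathfrak m_l$ ranges over $T_l$-reduced
monomials.

By~\eqref{eq:eval} in $M$, the polynomial $P'(\bar b,\cdot)$ vanishes on the
product of the sets $A_l^M\cap Z(T_l)$. Products of linearly independent
functions on the factors are linearly independent on the product, as one sees
by varying one argument at a time. Hence all the coefficients
$c_{\mathfrak m_1,\dots,\mathfrak m_s}$ vanish at $\bar b$. They lie in
$\mathfrak q$, so they vanish at $\bar b'$. By~\eqref{eq:eval} in $M'$, we
conclude that $P(\bar b',u'_1,\dots,u'_s)=0$. \qed
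\end{proof}

\begin{theorem}[Finite basis]\label{th:basis}
Every set $\mathcal G$ of goals has a finite subset that entails all goals of
$\mathcal G$.
\end{theorem}
\begin{proof}
No model satisfies both $\mathcal G$ and all the sentences $\neg\chi_M$, where
$M$ ranges over the models of $\mathcal G$. By compactness, there are a finite
$\mathcal G_0\subseteq\mathcal G$ and models $M_1,\dots,M_n$ of $\mathcal G$
such that every model of $\mathcal G_0$ satisfies some $\chi_{M_i}$. By
Lemma~\ref{lem:sentence}, it then satisfies $\mathcal G$. \qed
\end{proof}

\subsection{Decision}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Build the grammar and the goals $\E_0$ of Lemma~\ref{lem:grammar}, and run the
procedure. By Theorem~\ref{th:sound}, any answer it gives is correct. Suppose
that \textsf{Disproof} never applies. By Theorem~\ref{th:basis}, a finite
subset of $\bigcup_n\E_n$ entails this whole union. That subset is contained in
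some $\Hyp_n$. So the condition of \textsf{Closure} holds at stage $n$, and the
proof search eventually succeeds. \qed

\begin{corollary}
The following are decidable for a constructor system $\RC$:
\begin{enumerate}
\item whether a given regular tree language contains a normal form;
\item if $\RC$ has no atoms of kind \textup{(c)}, whether all ground instances
of a given term are reducible;
\item whether two deterministic top-down tree-to-string transducers agree on
all normal forms.
\end{enumerate}
\end{corollary}
\begin{proof}
Membership in a regular language is a Boolean fold, which gives~1. For~2, the
fold $\fn{nf}$ of Lemma~\ref{lem:coding} needs no brother tests, so
Lemma~\ref{lem:nested} applies to the conjecture $\fn{nf}(t)=0$, with the
element variables of $t$ as parameters. For~3, each state of a transducer gives
a Boolean fold for its domain and a list-valued fold for its output. \qed
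\end{proof}

For rules without constraints, item~2 is Plaisted's theorem~\cite{Pla85}.
Item~3 extends the theorem of~\cite{SMK18} from regular domains to, for
instance, AVL trees and the normal forms of an arbitrary term rewriting system.

\section{Limits of the Procedure}\label{sec:limits}

Polynomial automata are integer folds over unary constructors, so our problem
is Ackermann-hard~\cite{BDSW17}. It becomes undecidable if a conjecture may
instantiate an accumulator with a computed value~\cite{Sch21}. Three further
restrictions are also necessary.

\begin{theorem}\label{th:limits}
Validity is undecidable, even for $\RC=\emptyset$, under each of the following
extensions:
\begin{enumerate}
\item conjectures may contain negated integer equations;
\item brother tests may use two height functions, with different weights;
\item brother tests may ask whether two terms have the same number of leaves.
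\end{enumerate}
In cases \textup{2} and \textup{3}, Boolean folds suffice.
\end{theorem}
\begin{proof}
The conjectures $p(\bar a)\ne0$ express Hilbert's tenth problem~\cite{Mat93}.
This gives case~1.

For the other cases, take a finite set $\Sigma$ with a letter $\#$ and a map
$\gamma:\Sigma^2\to\Sigma$. Define
\[
w(m,0)=w(0,n)=\#,\qquad w(m+1,n+1)=\gamma\bigl(w(m,n+1),\,w(m+1,n)\bigr).
\]
It is undecidable whether $w$ takes a value in a given subset of $\Sigma$.
Indeed, given a Turing machine, let $\gamma(\#,\#)$ be a blank cell carrying
the initial state. Let $\gamma$ pair adjacent cells on the odd antidiagonals.
On the even ones, let it compute the next cell from two overlapping pairs,
reading $\#$ as a blank. The antidiagonal $m+n=2t+2$ then holds the
configuration at time $t$.

Use a constant $o$, a binary constructor $\fn{join}$, and constructors $u$ and
$v$. In case~2, $u$ and $v$ are unary with weight pairs $(1,0)$ and $(0,1)$,
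and the other weights are $0$. The \emph{measure} of a term is its pair of
heights, and that of the position $(m,n)$ is $(m,n)$. In case~3, $u$ has arity
$3$ and $v$ has arity $5$. The measure of a term is its number of leaves, and
that of the position $(m,n)$ is $6^m10^n$. In both cases, distinct positions
have distinct measures.

Write $U(t)$ for any term $u(t,\dots)$ whose arguments have equal measures, and
likewise $V(t)$. Give $o$ the label $\#_0$. A term with root $\fn{join}$ gets a
label only if its two arguments have equal measures, and then only as follows:
\begin{itemize}
\item $\fn{join}(U(t),U(t'))$ has label $\#_1$ if $t$ has label $\#_0$ or
$\#_1$;
\item $\fn{join}(V(t),V(t'))$ has label $\#_2$ if $t$ has label $\#_0$ or
$\#_2$;
\item $\fn{join}(U(t),V(t'))$ has label $\gamma(\alpha,\alpha')$ if $t$ and
$t'$ have labels $\alpha$ and $\alpha'$, where $\gamma$ reads each $\#_i$
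as~$\#$.
\end{itemize}
Boolean folds with the extended brother tests compute these labels.

By induction, every labelled term has the measure of some position $(m,n)$, and
its label is $w(m,n)$. More precisely, the label is $\#_0$ at the origin and
$\#_1$ or $\#_2$ on the two axes. The only point to check is the third clause.
If $t$ and $t'$ are at $(m,n)$ and $(m',n')$, then $U(t)$ and $V(t')$ have
equal measures iff $(m+1,n)=(m',n'+1)$, and the new term is at this position.
Conversely, induction on $m+n$ gives a labelled term at every position. So the
conjecture that no term has a halting label is valid iff the machine does not
halt. \qed
\end{proof}

\section{Conclusion}

For structurally recursive functions, implicit induction over sorted, balanced
and non-free data structures can be made into a decision procedure. The
unfoldings of the encoded conjecture already contain all the lemmas that are
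needed. It suffices to unfold all subterms of a level together and to close the
proof by algebraic entailment.

We have no complexity bound for the procedure, because its termination rests on
compactness. In practice one could replace the first-order proof search by
membership in the ideal generated by finitely many instances of the hypotheses,
as in the example of Section~\ref{sec:inference}. This is sound, but we have
not shown that it is complete. Two extensions that our proof does not reach are
accumulators with non-commuting updates, and orderings on elements that are
themselves structured terms.

\end{document}
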